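\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}[2]{\left\langle #1,\,#2\right\rangle}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Uniqueness for a Monge--Kantorovich system]
{An elementary proof of uniqueness for a system of
Monge--Kantorovich type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the uniqueness theorem of
Crasta and Malusa for an anisotropic system of Monge--Kantorovich type.
The central step is to show that the transport density vanishes at the
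singular points of the Minkowski distance from the boundary. This was
originally done by a blow-up and the De Giorgi--Nash theorem. Here it
follows from one explicit choice of test function. Neither the fine
properties of the cut locus nor a disintegration of the Lebesgue measure
are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho$ be the gauge function of a convex body $K\subset\R^n$ of class
$C^2_+$, not necessarily symmetric. Given a bounded domain
$\Omega\subset\R^n$ of class $C^2$ and a bounded continuous function
$f\ge0$ in $\Omega$, we consider the system
\begin{equation}\label{f:syst}
\begin{cases}
-\dive(v\,D\rho(Du))=f &\text{in }\Omega,\\
\rho(Du)\le1,\quad v\ge0 &\text{in }\Omega,\\
\rho(Du)=1 &\text{in }\{v>0\},\\
u=0 &\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $u$ is Lipschitz and $v$ is bounded and continuous. Systems of this
kind describe sandpiles at equilibrium \cite{CaCa,CCCG}, hard
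superconductors (see \cite{CM}) and optimal mass transfer \cite{EG}.

Crasta and Malusa \cite{CMd} found a solution $(d,v_f)$, in which $d$ is
the Minkowski distance from $\partial\Omega$ and $v_f$ is a weighted
integral of $f$ along the rays of $d$. They then proved
\cite[Theorem~6.1]{CM} that every solution satisfies
\[
v=v_f\quad\text{in }\Omega,\qquad u=d\quad\text{in }\{v_f>0\}.
\]
The Euclidean case had been settled in \cite{CaCa,CCCG}. The density $v$
obeys a linear differential equation along each ray, and the difficulty
is to find its final value, that is, to show that $v=0$ on the singular
set $\Sigma$ of $d$. In \cite{CM} this is obtained by a blow-up, after
Evans and Gangbo \cite{EG}. That argument needs a strong convergence lemma
for the rescaled gradients, and a $C^{1,\alpha}$ regularity theorem for
the limit equation, which is proved through $H^2$ estimates and the
De Giorgi--Nash theorem.

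Later work allows integrable data: see \cite{CCS} for the Euclidean case,
and \cite{Bi,CMn,CMg} for general gauges and boundary values. The last
three papers rest on Bianchini's disintegration of the Lebesgue measure
along the rays, and determine $v$ almost everywhere. We do not aim at that
generality.

Our purpose is to prove the theorem of \cite{CM}, at every point and under
the same assumptions, by elementary means (Theorem~\ref{t:unique}). The
idea is the following. If $x_0$ has two projections on $\partial\Omega$,
the average $\psi$ of the distances from these two points touches $d$ from
above at $x_0$, and $\rho(D\psi(x_0))<1$. Lower $\psi$ by $\epsilon$, and
use as a test function the small cap that it cuts from the graph of $d$.
Per unit volume of the support, the source term is $O(\epsilon)$, while
the flux term is at least $v(x_0)[1-\rho(D\psi(x_0))]+o(1)$. Hence
$v(x_0)=0$. This computation (Proposition~\ref{p:touch}) replaces both the
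blow-up and the whole of Section~5 of \cite{CM}.

The rest is shortened by regarding the rays as the flow of a $C^1$ vector
field. Liouville's formula then takes the place of the computations with
anisotropic curvatures and tubular neighborhoods. We do not use the
existence theorem, the continuity of $v_f$ or of the distance to the cut
locus, or the fact that $\Sb$ has measure zero.

The division of the proof into steps is that of \cite{CCCG,CM}. The test
function in Lemma~\ref{l:reduce} is taken from \cite[Section~5]{CMn}, and
the final argument for $u$ is that of \cite[Proposition~6.4]{CM}. Shifting
a touching function and testing with the positive part of the difference
is a standard way to compare weak and viscosity solutions (see e.g.\
\cite{JLM}), and averaging two touching functions is familiar from the
theory of semiconcave functions \cite{CaSi}. Our contribution is to
observe that these two devices determine $v$ on $\Sigma$.

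\section{Notation and Preliminaries}

\subsection{Basic notation}
We write $\ps{x}{y}$ and $|x|$ for the Euclidean scalar product and norm,
$B_r(x)$ for open balls, $(x,y)$ for open segments, $|A|$ for the Lebesgue
measure of a set, and $a^+=\max\{a,0\}$.

\subsection{Convex geometry}
We fix a compact convex set $K\subset\R^n$ with $0$ in its interior, and
assume that it is of class $C^2_+$: its boundary is $C^2$, with positive
principal curvatures. The functions
\[
\rho(\xi)=\inf\{t\ge0;\ \xi\in tK\},\qquad
\rho^0(z)=\max_{\xi\in K}\ps{\xi}{z}
\]
are convex and positively $1$-homogeneous. Away from the origin they are
positive and of class $C^2$. We need three textbook facts
\cite[Sections~1.7 and~2.5]{Sch}.
\begin{itemize}
\item[(K1)] If $\rho(\xi)=1$, then $\ps{D\rho(\xi)}{\eta}\le\rho(\eta)$
for all $\eta\in\R^n$. For $\eta\in K$, we have
$\ps{D\rho(\xi)}{\eta}=1$ if and only if $\eta=\xi$. In particular,
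$\rho<1$ at the midpoint of two distinct points of $K$.
\item[(K2)] If $z\ne0$, then $\rho(D\rho^0(z))=1$ and
$D\rho(D\rho^0(z))=z/\rho^0(z)$.
\item[(K3)] If $z\ne0$, then $D^2\rho^0(z)$ is positive semidefinite, with
kernel $\R z$.
\end{itemize}

\section{Distance from the boundary}

Let $\Omega\subset\R^n$ be a nonempty bounded open set of class $C^2$. For
$x\in\Ob$ put
\[
d(x)=\min_{y\in\partial\Omega}\rho^0(x-y),\qquad
\Pi(x)=\{y\in\partial\Omega;\ \rho^0(x-y)=d(x)\}.
\]
Let $\Sigma$ be the set of those $x\in\Omega$ for which $\Pi(x)$ has more
than one point. We denote by $\Sb$ its closure in $\Omega$, and set
$G=\Omega\setminus\Sb$.

Since $d(x')\le d(x)+\rho^0(x'-x)$, the function $d$ is Lipschitz. Suppose
that $d$ is differentiable at $x\in\Omega$, and let $y\in\Pi(x)$. As
$\rho^0(\cdot-y)$ touches $d$ from above at $x$, we have
$Dd(x)=D\rho^0(x-y)$. By (K1) and (K2),
\begin{equation}\label{f:b}
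b(x):=D\rho(Dd(x))=\frac{x-y}{d(x)},\qquad
\rho(Dd(x))=\rho^0(b(x))=\ps{b(x)}{Dd(x)}=1.
\end{equation}

The next fact is known \cite[Theorem~6.10]{CMd}, and is already needed to
define $v_f$. We include a proof only to keep the paper self-contained.

\begin{lem}\label{l:C2}
The function $d$ is of class $C^2$ in $G$.
\end{lem}

\begin{proof}
In $G$ the map $\Pi$ is single-valued, hence continuous by compactness of
$\partial\Omega$. The inequalities
\[
\rho^0(x'-\Pi(x'))-\rho^0(x-\Pi(x'))\le d(x')-d(x)
\le\rho^0(x'-\Pi(x))-\rho^0(x-\Pi(x))
\]
show that $d\in C^1(G)$, with $Dd(x)=D\rho^0(x-\Pi(x))$. It remains to
prove that $\Pi$ is $C^1$ near a given $x\in G$. This is trivial if $n=1$,
so let $n\ge2$ and $y=\Pi(x)$.

We first prolong the ray from $y$ to $x$. Take $0<r<d(x)$ such that
$\{z;\ \rho^0(z-x)\le r\}\subset G$, and let $x'$ maximize $d$ on this
set. Since $Dd\ne0$, we have $\rho^0(x'-x)=r$, and $Dd(x')$ is a positive
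multiple of $D\rho^0(x'-x)$. Thus $b(x')=(x'-x)/r$, and \eqref{f:b} gives
\[
x-\Pi(x')=\lambda\,(x'-\Pi(x')),\qquad \lambda=1-r/d(x')\in(0,1).
\]
It follows that $\rho^0(x-\Pi(x'))=d(x')-r\le d(x)$, so that $\Pi(x')=y$.

Let $Y$ be a $C^2$ local parametrization of $\partial\Omega$ with
$Y(0)=y$. Put $P=DY(0)$ and $h_z(s)=\rho^0(z-Y(s))$. Both $h_x$ and
$h_{x'}$ have a minimum at $0$. By homogeneity,
$D\rho^0(x'-y)=D\rho^0(x-y)$ and $D^2\rho^0(x'-y)=\lambda D^2\rho^0(x-y)$.
Therefore
\[
D^2h_x(0)\ge D^2h_x(0)-D^2h_{x'}(0)=(1-\lambda)\,P^TD^2\rho^0(x-y)\,P .
\]
Since $Dh_x(0)=0$, the range of $P$ is orthogonal to $D\rho^0(x-y)$, and
so does not contain $x-y$. By (K3), $D^2h_x(0)$ is positive definite. The
implicit function theorem for the equation $Dh_z(s)=0$, together with the
continuity of $\Pi$, shows that $\Pi$ is $C^1$ near $x$.
\end{proof}

Thus $b$ is a $C^1$ vector field in $G$. For $x\in G$ define
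\[
X_t(x)=x+t\,b(x),\qquad \tau(x)=\min\{t>0;\ X_t(x)\notin G\},
\]
and
\[
M_x(t)=\exp\left(\int_0^t(\dive b)(X_s(x))\,ds\right),
\qquad 0\le t<\tau(x).
\]

\begin{lem}\label{l:flow}
Let $x\in G$. Then $t\mapsto X_t(x)$, $0\le t<\tau(x)$, is the integral
curve of $b$ issuing from $x$, and along it
\begin{equation}\label{f:flow}
d(X_t(x))=d(x)+t,\qquad M_x(t)=\det DX_t(x)=\det(I+t\,Db(x)).
\end{equation}
In particular, $M_x$ is bounded on $[0,\tau(x))$, and
$X_{\tau(x)}(x)\in\Sb$.
\end{lem}

\begin{proof}
Differentiating $\rho(Dd)=1$ we find $(D^2d)\,b=0$, and hence
$(Db)\,b=D^2\rho(Dd)\,(D^2d)\,b=0$. So the integral curves of $b$ have
constant velocity, and $X_t$ is the flow of $b$ in $G$. The first identity
in \eqref{f:flow} follows from $\ps{b}{Dd}=1$, and the second is
Liouville's formula. It shows that $M_x$ is a polynomial. Finally, the
point $X_{\tau(x)}(x)$ lies in $\Ob\setminus G$, and it is not on
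$\partial\Omega$ because $d$ is positive there.
\end{proof}

\section{Solutions of the system}

From now on $f\ge0$ is a bounded continuous function in $\Omega$.

\begin{defn}\label{d:sol}
A pair $(u,v)$ is a solution of \eqref{f:syst} if:
\begin{itemize}
\item[1.] $u$ is Lipschitz in $\Ob$ and vanishes on $\partial\Omega$, and
$v\ge0$ is bounded and continuous in $\Omega$;
\item[2.] $\rho(Du)\le1$ a.e.\ in $\Omega$, and $\rho(Du)=1$ a.e.\ in
$\{v>0\}$;
\item[3.] for all $\varphi\in C^\infty_c(\Omega)$,
\begin{equation}\label{f:weak}
\int_\Omega v\ps{D\rho(Du)}{D\varphi}\,dx=\int_\Omega f\varphi\,dx,
\end{equation}
where $v\,D\rho(Du)$ is taken to be zero on $\{v=0\}$.
\end{itemize}
\end{defn}

Since $f$ and $v\,D\rho(Du)$ are bounded, \eqref{f:weak} extends to
$W^{1,1}_0(\Omega)$, and so to all Lipschitz functions that vanish on
$\partial\Omega$. We also have
\begin{equation}\label{f:lip}
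u(x)-u(z)\le\rho^0(x-z)\qquad\text{whenever }(z,x)\subset\Omega.
\end{equation}
Indeed, the mollifications of $u$ have gradient in the convex set $K$.
This gives \eqref{f:lip} for closed segments in $\Omega$, and the general
case follows by continuity. If $x\in\Omega$ and $z\in\Pi(x)$, then
$(z,x)\subset\Omega$ by minimality of $z$. Hence $u\le d$.

The density constructed in \cite{CMd} is
\begin{equation}\label{f:vf}
v_f(x)=
\begin{cases}
\displaystyle\int_0^{\tau(x)}f(X_t(x))\,M_x(t)\,dt &\text{if }x\in G,\\[2mm]
0 &\text{if }x\in\Sb.
\end{cases}
\end{equation}

\begin{rem}
In \cite[Definition~4.1]{CM} it is required that $u\ge0$, and that
$\rho(Du)=1$ in $\{v>0\}$ in the viscosity sense. A viscosity solution
satisfies the equation wherever it is differentiable, so every solution in
that sense satisfies Definition~\ref{d:sol}. Also, $M_x$ is written in
\cite{CM} with $-\operatorname{Tr}\overline W$ in place of $\dive b$,
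where $\overline W$ is the restriction of $W=-D^2\rho(Dd)\,D^2d=-Db$ to
the hyperplane $(Dd)^\perp$. Since $D^2\rho(\xi)$ is symmetric and
annihilates $\xi$, the map $W$ takes values in this hyperplane. Hence
$-\operatorname{Tr}\overline W=\dive b$, and \eqref{f:vf} is exactly the
function $v_f$ of \cite{CM}.
\end{rem}

\section{A vanishing result}

The following proposition is the key to the proof.

\begin{prop}\label{p:touch}
Let $(u,v)$ be a solution of \eqref{f:syst}, and let $x_0\in\Omega$.
Suppose that $\psi\in C^1(\Omega)$ satisfies
\[
\psi\ge u\ \text{ in }\Omega,\qquad \psi(x_0)=u(x_0),\qquad
\rho(D\psi(x_0))<1.
\]
Then $v(x_0)=0$.
\end{prop}

\begin{proof}
Adding $|x-x_0|^2$ to $\psi$, we may assume that
$\psi(x)\ge u(x)+|x-x_0|^2$. For small $\epsilon>0$ let
\[
\varphi=(u-\psi+\epsilon)^+,\qquad A_\epsilon=\{\varphi>0\}.
\]
The set $A_\epsilon$ is open, and
$x_0\in A_\epsilon\subset B_{\sqrt\epsilon}(x_0)$. The function $\varphi$
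is Lipschitz with compact support in $\Omega$, and
$0\le\varphi\le\epsilon$. Its gradient is $Du-D\psi$ a.e.\ in
$A_\epsilon$, and zero a.e.\ elsewhere. Since $\rho(Du)=1$ a.e.\ in
$\{v>0\}$, from (K1) and \eqref{f:weak} we obtain
\[
\int_{A_\epsilon}v\,[1-\rho(D\psi)]\,dx
\le\int_{A_\epsilon}v\ps{D\rho(Du)}{Du-D\psi}\,dx
=\int_{A_\epsilon}f\varphi\,dx
\le\epsilon\,\|f\|_\infty\,|A_\epsilon|.
\]
Divide by $|A_\epsilon|>0$ and let $\epsilon\to0$. The first integrand is
continuous, so that $v(x_0)\,[1-\rho(D\psi(x_0))]\le0$. As $v\ge0$, we
conclude that $v(x_0)=0$.
\end{proof}

\section{Uniqueness}

We can now prove the theorem of Crasta and Malusa.

\begin{thm}\label{t:unique}
If $(u,v)$ is a solution of \eqref{f:syst}, then $v=v_f$ at every point of
$\Omega$, and $u=d$ in $\Omega_f=\{x\in\Omega;\ v_f(x)>0\}$.
\end{thm}

Fix a solution $(u,v)$. We first replace $u$ by $d$, and then study $v$ on
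$\Sb$ and in $G$.

\begin{lem}\label{l:reduce}
We have $u=d$ in $\{f>0\}$, and $(d,v)$ is a solution of \eqref{f:syst}.
\end{lem}

\begin{proof}
Take $\varphi=d-u\ge0$ in \eqref{f:weak}. By (K1) and \eqref{f:b},
\[
0\le\int_\Omega f\,(d-u)\,dx
=\int_{\{v>0\}}v\,\big[\ps{D\rho(Du)}{Dd}-1\big]\,dx\le0.
\]
Each integrand has constant sign, so both vanish a.e. The first is
continuous, whence $u=d$ in $\{f>0\}$. The second gives, by the equality
case in (K1), that $Du=Dd$ a.e.\ in $\{v>0\}$. Therefore \eqref{f:weak}
holds with $d$ in place of $u$.
\end{proof}

\begin{prop}\label{p:zero}
We have $v=0$ on $\Sb$.
\end{prop}

\begin{proof}
Let $x_0\in\Sigma$, take $y_1\ne y_2$ in $\Pi(x_0)$, and put
\[
\psi(x)=\tfrac12\,\rho^0(x-y_1)+\tfrac12\,\rho^0(x-y_2).
\]
Then $\psi\in C^1(\Omega)$, $\psi\ge d$ and $\psi(x_0)=d(x_0)$. By (K2),
the vectors $\xi_i=D\rho^0(x_0-y_i)$ belong to $K$, and they are distinct
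because $D\rho(\xi_i)=(x_0-y_i)/d(x_0)$. Their midpoint is $D\psi(x_0)$,
so that $\rho(D\psi(x_0))<1$. Proposition~\ref{p:touch}, applied to
$(d,v)$, gives $v(x_0)=0$. By continuity, $v=0$ on $\Sb$.
\end{proof}

\begin{prop}\label{p:ray}
For every $x\in G$ and $0<\theta<\tau(x)$,
\begin{equation}\label{f:ray}
v(x)=v(X_\theta(x))\,M_x(\theta)+\int_0^\theta f(X_t(x))\,M_x(t)\,dt.
\end{equation}
\end{prop}

\begin{proof}
Choose a ball $B\subset G$ centered at $x$ such that $X_t(B)\subset G$ for
$0\le t\le\theta$, and let $\eta\in C^\infty_c(B)$. We transport $\eta$ by
the flow: put $\varphi_t=\eta\circ X_t^{-1}$ in $X_t(B)$, and
$\varphi_t=0$ elsewhere. Since $b$ is $C^1$, the function
$(t,z)\mapsto\varphi_t(z)$ is $C^1$, with compact support in
$[0,\theta]\times G$. Differentiating $\varphi_t\circ X_t=\eta$ in $t$
gives $\partial_t\varphi_t=-\ps{b}{D\varphi_t}$. Hence, by \eqref{f:weak}
for the pair $(d,v)$,
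\[
\frac{d}{dt}\int_\Omega v\,\varphi_t\,dz
=-\int_\Omega v\ps{b}{D\varphi_t}\,dz
=-\int_\Omega f\,\varphi_t\,dz .
\]
Integrate over $[0,\theta]$ and change variables by $X_t$, whose Jacobian
is given by \eqref{f:flow}:
\[
\int_B\eta(z)\left[v(X_\theta(z))\,M_z(\theta)-v(z)
+\int_0^\theta f(X_t(z))\,M_z(t)\,dt\right]dz=0.
\]
The expression in brackets is continuous in $z$, and $\eta$ is arbitrary.
So it vanishes throughout $B$, and in particular at $z=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
On $\Sb$ we have $v=0=v_f$ by Proposition~\ref{p:zero}. For $x\in G$, let
$\theta\uparrow\tau(x)$ in \eqref{f:ray}. By Lemma~\ref{l:flow},
$M_x(\theta)$ stays bounded, and $X_\theta(x)$ tends to a point of $\Sb$,
where $v$ is continuous and vanishes. Hence $v(x)=v_f(x)$.

Finally, let $v_f(x)>0$. Then $x\in G$, and $f>0$ at some point
$z=X_t(x)$ with $0<t<\tau(x)$. Using in turn \eqref{f:flow},
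Lemma~\ref{l:reduce}, \eqref{f:lip} and \eqref{f:b}, we get
\[
d(x)+t=d(z)=u(z)\le u(x)+\rho^0(t\,b(x))=u(x)+t.
\]
Since $u\le d$, it follows that $u(x)=d(x)$.
\end{proof}

\end{document}
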